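\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\defname}[1]{\textbf{#1}}
\newcommand{\A}{\mathcal A}
\newcommand{\Var}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\Lang}{\mathcal L}
\newcommand{\gen}[1]{[\![#1]\!]}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\RLA}{\mathsf{RLA}}
\newcommand{\nRLA}{\nu\mathsf{RLA}}
\newcommand{\sRLA}{\nu\mathsf{RLA}^{\mathsf s}}
\newcommand{\nCRLA}{\nu\mathsf{CRLA}}
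\newcommand{\E}{\mathsf E}
\newcommand{\cov}{\mathsf{cov}}

\begin{document}

\title[A complete theory of right-linear $\omega$-grammars]{A complete theory of right-linear $\omega$-grammars\\ via group identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Right-linear expressions with least and greatest fixed points are a notation for $\omega$-regular languages. Das and De proved a cyclic system $\nCRLA$ complete for the guarded expressions, and left open whether the theory $\nRLA$ of induction and coinduction is complete for them too. We show that it is not, and that over two or more letters no finite set of true equations repairs it. One axiom schema does. The resulting theory proves exactly the equations of the finite right-linear algebras, and it agrees with $\nCRLA$ on all closed expressions. With one more axiom, respectively rule, both systems are complete for the language model without any guardedness assumption.

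We derive the axiomatic results from an analogue for infinite words of Krob's theorem. Coinduction can be replaced by a few classical laws and one identity for each group in a class $\G$, and this gives a complete theory if and only if every finite simple group divides a member of $\G$.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical ways to axiomatise the identities between regular expressions. One may say that iteration is a least fixed point, as in Kleene algebra \cite{Koz94,KS20}, or one may use equations only. In the second case infinitely many are needed \cite{Con71}, and Krob \cite{Kro91} proved Conway's conjecture that a few basic laws, together with one identity for each finite group, are enough. For $\omega$-regular expressions the complete finitary systems that we know of, due to Wagner \cite{Wag76} and to Cranch, Laurence and Struth \cite{CLS15}, rely on fixed point rules.

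Das and De \cite{DD24} proposed a one-sorted syntax for both finite and infinite words, in which only letters may be multiplied on the left and iteration is written with binders $\mu$ and $\nu$. For expressions without $\nu$ they proved the completeness of an axiomatisation $\RLA$ and of a cyclic proof system. In the presence of $\nu$ their completeness theorem is narrower in two ways. It concerns only the cyclic system $\nCRLA$, and it applies only to \emph{guarded} expressions. They left open whether the axiomatisation $\nRLA$, which says that $\mu$ and $\nu$ are extremal fixed points, is complete for guarded expressions \cite[Section~7.1]{DD24}.

\subsection*{Contribution}
We remove both restrictions. Let $\sRLA$ be the extension of $\nRLA$ by the schema
\[
\nu X(e(X)+f)\ =\ \nu Xe(X)+\mu X(e(X)+f).
\]
Our first main result (Theorem~\ref{thm:generic}) is that $\sRLA$ proves an inequality exactly when it holds for languages over arbitrarily large alphabets, and exactly when it holds in all finite right-linear algebras. The expressions may be open and unguarded. For closed expressions the same inequalities are provable in the unmodified system $\nCRLA$. For the language model over a fixed alphabet it suffices to add one axiom, or one rule, saying that every word is empty or starts with a letter. Even this is unnecessary if the left-hand side is guarded (Theorem~\ref{thm:standard}).

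Secondly, coinduction can be eliminated. Both completeness theorems hold for a theory $\E_\G$ in which $\nu$ is governed by equations alone, including one identity for each finite group in a class $\G$. The condition on $\G$ is that every finite simple group divides one of its members. This also gives a purely equational axiomatisation of $\omega$-regular expressions (Corollary~\ref{cor:krob}).

Thirdly, these axioms are needed. The theory $\nRLA$ is incomplete for guarded expressions, and over two or more letters it remains so after adding any finite set of true equations or quasi-equations (Theorem~\ref{thm:nosplit}). The condition on $\G$ is necessary as well as sufficient (Theorem~\ref{thm:nogroup}). It follows that the identities of $\omega$-regular expressions have no finite basis even relative to Kleene algebra. Figure~\ref{fig:summary} shows how the systems are related.

\begin{figure}[t]
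\centering
\begin{tikzpicture}
\node (N) at (0,0) {$\nRLA$};
\node (S) at (3,0) {$\sRLA$};
\node (E) at (9,0) {$\E_\G$};
\node (F) at (6,1.3) {finite models};
\node (L) at (6,-1.3) {generic languages};
\node (C) at (1.5,-1.3) {$\nCRLA$};
\draw[->] (N) -- node[above] {\scriptsize strict} (S);
\draw[->] (E) -- (S);
\draw[->] (S) -- (F);
\draw[->] (F) -- (E);
\draw[->] (S) -- (L);
\draw[->] (L) -- (E);
\draw[<->] (C) -- node[below] {\scriptsize closed} (L);
\end{tikzpicture}
\caption{Inclusions between equational theories proved in this paper, when every finite simple group divides a member of $\G$.}
\label{fig:summary}
\end{figure}

\subsection*{Other related work}
In later work Das and De added meets to the syntax. They gave a cyclic system that is complete for guarded sequents \cite{DD25b}, and an axiomatisation that is complete by reduction to the linear-time $\mu$-calculus \cite{DD25a}. The latter uses distributive lattices and axioms for the duality of $\mu$ and $\nu$, so it does not axiomatise the meet-free syntax on its own terms. That paper also shows that the open sets of Cantor space satisfy the fixed point axioms while interpreting $\nu X(aX)$ as $0$. The bare incompleteness of $\nRLA$ over two letters is implicit in this example, and the models in Theorem~\ref{thm:nosplit} refine it.

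The extra schema of $\sRLA$ is a familiar law. It is observed to hold for languages in \cite[Section~7.2]{DD24}, and it is built into Cohen's rule $z\leq xz+y\Rightarrow z\leq x^\omega+x^*y$ \cite{Coh00}. Rules of this shape are used in \cite{Wag76,CLS15}, and the guarded case of completeness for $\sRLA$ is close to the theorems proved there. We do not use those theorems. Our results show that the rule can be restricted to $y=0$ at the price of a single identity (Theorem~\ref{thm:coind}), or dropped in favour of group identities. Infinitary axioms for $\omega$-languages are studied in \cite{EFL15}.

Our equations come from the theory of Conway and iteration semiring-semimodule pairs \cite{BE93,EK07}. The criterion in terms of simple groups is known for finite words \cite{Con71,Kro91} and for iteration theories \cite{Esi99}; we have not found it in the literature for $\omega$-regular languages. Interpreting a top element by means of a fresh letter is known from Kleene algebra with top \cite{PW23}. Unguarded fixed points are treated for tableaux of the modal $\mu$-calculus in \cite{FL13}. We use basic facts about $\omega$-regular languages freely, see \cite{PP04}.

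\section{Theories of right-linear \texorpdfstring{$\mu\nu$}{mu-nu}-expressions}
\label{sec:theories}

In this section we define the theories, state the completeness theorems, and prove soundness. We fix a finite nonempty alphabet $\A$ and a countably infinite set $\Var$ of variables.

\subsection{Syntax and models}
\defname{Expressions} are given by
\[
e,f\ ::=\ 0\ \mid\ 1\ \mid\ X\ \mid\ e+f\ \mid\ ae\ \mid\ \mu Xe\ \mid\ \nu Xe
\qquad(a\in\A,\ X\in\Var),
\]
up to renaming of bound variables. We write $\top$ for $\nu XX$ and $e\leq f$ for $e+f=f$. An expression is \defname{guarded} if, in each of its subexpressions $\mu Xg$ or $\nu Xg$, every free occurrence of $X$ in $g$ lies in the scope of a letter of $g$.

A \defname{complete model} is a complete lattice with an element $1$ and, for each $a\in\A$, a map preserving finite joins (including the empty join $0$). We interpret $+$ as join, and $\mu,\nu$ as least and greatest fixed points. The \defname{finite models} are the complete models with finite carrier, that is, the finite right-linear algebras of \cite{DD24}.

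For $B\supseteq\A$ let $\Lang_B$ be the complete model of all subsets of $B^{\leq\omega}=B^*\cup B^\omega$, where $1$ is $\{\epsilon\}$ and letters act by concatenation. The \defname{language model} of \cite{DD24} is $\Lang:=\Lang_\A$. The \defname{generic language} $\gen e$ of a possibly open expression $e$ is its value in $\Lang_B$ for $B=\A\sqcup\Var\sqcup\{\#\}$, when each variable $X$ is assigned the language $\{X\}$.

\subsection{Fixed point axioms}
Derivations are in equational logic, with a congruence rule for every constructor, including the binders.

\begin{definition}[$\RLA$, $\nRLA$ and $\sRLA$]
The theory $\RLA$ consists of the bounded semilattice laws for $(0,+)$, the laws $a0=0$ and $a(e+f)=ae+af$, and:
\begin{itemize}
\item (Prefix) $e(\mu Xe(X))\leq\mu Xe(X)$.
\item (Induction) From $e(f)\leq f$ infer $\mu Xe(X)\leq f$.
\end{itemize}
Here $e$ and $f$ may contain $\nu$. The theory $\nRLA$ adds:
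\begin{itemize}
\item (Postfix) $\nu Xe(X)\leq e(\nu Xe(X))$.
\item (Coinduction) From $f\leq e(f)$ infer $f\leq\nu Xe(X)$.
\end{itemize}
The theory $\sRLA$ further adds, for $X$ not free in $f$,
\begin{equation}
\nu X(e(X)+f)=\nu Xe(X)+\mu X(e(X)+f).\tag{Split}\label{ax:split}
\end{equation}
\end{definition}

Every complete model satisfies $\nRLA$. We also consider the following axiom, which holds in $\Lang$ but not for generic languages:
\begin{equation}
\top\leq\nu X\Bigl(1+\sum_{a\in\A}aX\Bigr).\tag{Cov}\label{ax:cov}
\end{equation}
Over $\nRLA$ it is equivalent to $\top\leq1+\sum_aa\top$.

\subsection{The action of regular languages}
For a finite alphabet $B$, write $\Reg(B)$ for the set of regular subsets of $B^*$. A \defname{module} over $B$ is a bounded semilattice $(V,0,+)$ with an action $\Reg(B)\times V\to V$ that preserves finite joins in each argument and satisfies $(KL)v=K(Lv)$ and $\{\epsilon\}v=v$.

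As in \cite{DD24}, a regular expression $r$ over $\A$ acts on an expression $e$ as follows, where $X$ is fresh:
\[
\begin{aligned}
0\bullet e&:=0,&(r+s)\bullet e&:=r\bullet e+s\bullet e,\\
1\bullet e&:=e,&(rs)\bullet e&:=r\bullet(s\bullet e),\\
a\bullet e&:=ae,\qquad&r^*\bullet e&:=\mu X(e+r\bullet X).
\end{aligned}
\]

\begin{fact}[Left-handed completeness \cite{KS20}]
\label{fact:ks}
An idempotent semiring with an operation $*$ such that $1+xx^*\leq x^*$, and such that $xy\leq y$ implies $x^*y\leq y$, satisfies every equation between regular expressions that denote the same language.
\end{fact}

\begin{lemma}[Term modules]
\label{lem:module}
Let $T$ extend $\RLA$, and let $V_T$ be the set of all expressions modulo $T$-provable equality. Then $\bullet$ makes $V_T$ a module over $\A$.
\end{lemma}

\begin{proof}
By Prefix and Induction, $r^*\bullet v$ is the least $z\in V_T$ with $v+r\bullet z\leq z$. It follows by induction on $r$ that $v\mapsto r\bullet v$ preserves finite joins. Indeed, if this holds for $r$, then leastness shows that $r^*\bullet0=0$, that $v\mapsto r^*\bullet v$ is monotone, and that $r^*\bullet(v+v')\leq r^*\bullet v+r^*\bullet v'$.

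These maps therefore form an idempotent semiring under pointwise join and composition. By leastness, the map of $r^*$ depends only on the map of $r$, and the hypotheses of Fact~\ref{fact:ks} hold. So the map of $r$ depends only on the language of $r$. The module laws now follow from the definition of $\bullet$.
\end{proof}

If $r$ denotes $K$ we may thus write $Ke$ for $r\bullet e$, and we set $K^\omega:=\nu X(KX)$. In $\Lang_B$ the first of these is concatenation, and the second is the usual $\omega$-power provided $\epsilon\notin K$.

\subsection{Equational axioms and the main theorems}
Consider the two \defname{Conway identities}:
\begin{align}
(KL)^\omega&=K(LK)^\omega,\tag{Prod}\label{ax:prod}\\
(K\cup L)^\omega&=(K^*L)^\omega+(K^*L)^*K^\omega.\tag{Sum}\label{ax:sum}
\end{align}
For a finite group $G$ and regular languages $\vec L=(L_g)_{g\in G}$, put
\[
N_G(\vec L):=\bigcup\{L_{g_1}\cdots L_{g_n}: n\geq1,\ g_1\cdots g_n=1_G\}.
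\]
By Kleene's theorem this is given by a fixed regular expression in the $L_g$. The \defname{identity of $G$} is
\begin{equation}
L^\omega\leq L^*N_G(\vec L)^\omega,\qquad\text{where }L=\bigcup_{g\in G}L_g.\tag{Grp}\label{ax:grp}
\end{equation}
For languages it expresses the pigeonhole principle: among the partial products of an infinite sequence in $G$, some value recurs infinitely often.

A group \defname{divides} $G$ if it is a quotient of a subgroup of $G$. A class $\G$ of finite groups is \defname{rich} if every finite simple group divides a member of $\G$. The symmetric groups are an example.

\begin{definition}[$\E_\G$]
The theory $\E_\G$ extends $\RLA$ by the schemas $e\leq\top$, \eqref{ax:split}, \eqref{ax:prod}, \eqref{ax:sum}, and the identities of the groups in $\G$. It has no Coinduction rule.
\end{definition}

We can now state our completeness results. The system $\nCRLA$ and the extra rule $\cov$ are described in Section~\ref{sec:cyclic}.

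\begin{theorem}[Generic adequacy]
\label{thm:generic}
Let $\G$ be rich. For all expressions $e,f$ the following are equivalent:
\begin{enumerate}
\item\label{g:lang} $\gen e\subseteq\gen f$.
\item\label{g:eq} $\E_\G\vdash e\leq f$.
\item\label{g:park} $\sRLA\vdash e\leq f$.
\item\label{g:fin} $e\leq f$ holds in every finite model, under every assignment.
\end{enumerate}
If $e,f$ are closed, these are also equivalent to $\nCRLA\vdash e\to f$.
\end{theorem}

\begin{theorem}[Adequacy for $\Lang$]
\label{thm:standard}
Let $\G$ be rich. For all closed expressions $e,f$ the following are equivalent:
\begin{enumerate}
\item $\Lang(e)\subseteq\Lang(f)$.
\item $\E_\G+\eqref{ax:cov}\vdash e\leq f$.
\item $\sRLA+\eqref{ax:cov}\vdash e\leq f$.
\item $\nCRLA+\cov\vdash e\to f$.
\end{enumerate}
If $e$ is guarded, then \eqref{ax:cov} and $\cov$ may be omitted.
\end{theorem}

\subsection{Normal forms and soundness}
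The \defname{regular instances} of \eqref{ax:split} are those with $e(X)=KX$. They read $\nu X(KX+f)=K^\omega+K^*f$.

\begin{lemma}[Normal form]
\label{lem:nf}
For every $e$, the theory $\RLA$ with the regular instances of \eqref{ax:split} proves an equation
\[
e=\sum_tK_t\,t+\sum_{i<n}U_iL_i^\omega,
\]
where $t$ ranges over $1$ and the free variables of $e$, and $K_t,U_i,L_i\in\Reg(\A)$. If $e$ is guarded then no $L_i$ contains $\epsilon$.
\end{lemma}

\begin{proof}
By induction on $e$. The cases other than binders follow from Lemma~\ref{lem:module}. For $\mu Xg$ and $\nu Xg$, write the normal form of $g$ as $KX+c$ with $X$ not free in $c$. Then $\mu Xg=K^*c$ by definition, and $\nu Xg=K^\omega+K^*c$ by \eqref{ax:split}. Now distribute $K^*$ over $c$.

The same induction shows that $\epsilon\in K_X$ only if $X$ has a free occurrence outside the scope of all letters. Each $L_i$ is the coefficient of $X$ in $g$ for a subexpression $\nu Xg$, so the last claim follows.
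\end{proof}

In particular the regular instances of \eqref{ax:split} imply the others: if $e(X)=KX+c$, then both sides equal $K^\omega+K^*(c+f)$.

\begin{proposition}[Soundness]
\label{prop:sound}
$\sRLA$ is sound for every $\Lang_B$ and for every finite model.
\end{proposition}

\begin{proof}
It suffices to check the regular instances of \eqref{ax:split}. As in Lemma~\ref{lem:module}, $KX$ denotes a map $F$ that preserves finite joins. Let $y$ and $z$ be the least and greatest fixed points of $x\mapsto Fx+c$, and let $\nu F$ be the greatest fixed point of $F$. Clearly $\nu F+y\leq z$. We prove the converse.

In $\Lang_B$ we have $z=Fz\cup c\subseteq F(z\setminus y)\cup Fy\cup c=F(z\setminus y)\cup y$. So $z\setminus y\subseteq F(z\setminus y)$, and hence $z\setminus y\subseteq\nu F$.

In any complete model we have $z\leq F^n\top+y$ for all $n$, by induction on $n$. In a finite model $F^n\top=\nu F$ for large $n$.
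\end{proof}

\section{Group identities for \texorpdfstring{$\omega$}{omega}-powers}
\label{sec:groups}

This section contains the core of the completeness proof. A \defname{Conway module} over a finite alphabet $B$ is a module $V$ with a map $(-)^\omega:\Reg(B)\to V$ that satisfies \eqref{ax:prod} and \eqref{ax:sum}. An \defname{$\omega$-form} is a finite formal sum $\Omega=\sum_iK_iL_i^\omega$ with $K_i,L_i\in\Reg(B)$ and $\epsilon\notin L_i$. It denotes an $\omega$-regular language $\Lang(\Omega)\subseteq B^\omega$, and it also has a value in each Conway module over $B$.

\begin{theorem}[Completeness for $\omega$-forms]
\label{thm:core}
Let $V$ be a Conway module satisfying the identities of a rich class of groups. If $\Lang(\Omega)\subseteq\Lang(\Omega')$, then $\Omega\leq\Omega'$ in $V$.
\end{theorem}

\subsection{Basic consequences of the axioms}

\begin{lemma}
\label{lem:basic}
In every Conway module:
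\begin{enumerate}
\item\label{b:unfold} $K^\omega=KK^\omega$, and so $\emptyset^\omega=0$.
\item\label{b:mono} If $K\subseteq L$ then $K^\omega\leq L^\omega$.
\item\label{b:plus} $(K^+)^\omega=K^\omega=K^*K^\omega$.
\item\label{b:power} If the identity of the cyclic group of order $n$ holds, then $K^\omega=(K^n)^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{b:unfold} take $L=\{\epsilon\}$ in \eqref{ax:prod}. For \eqref{b:mono}, the second summand in \eqref{ax:sum} is at least $K^\omega$. Taking $L=K$ in \eqref{ax:sum} gives $(K^+)^\omega\leq K^\omega$, and equality follows from \eqref{b:mono}. Then $K^+K^\omega=K^\omega$ by \eqref{b:unfold}, which proves \eqref{b:plus}.

For \eqref{b:power}, assign $K$ to a generator of the group and $\emptyset$ to its other elements. By \eqref{b:plus} the identity becomes $K^\omega\leq K^*(K^n)^\omega$. Now $K^*=\bigcup_{i<n}K^i(K^n)^*$, and $(K^n)^\omega$ is fixed by $(K^n)^*$, by \eqref{b:plus}, and by $K$, by \eqref{ax:prod}. So $K^\omega\leq(K^n)^\omega$. The converse holds since $K^n\subseteq K^+$.
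\end{proof}

We use monotonicity \eqref{b:mono} without further comment. It implies the identity of the trivial group.

\begin{lemma}[Closure]
\label{lem:closure}
The finite groups whose identities hold in a given Conway module are closed under divisors and extensions. Hence the identities of a rich class imply those of all finite groups.
\end{lemma}

\begin{proof}
Let $H$ be a quotient of a subgroup of $G$, and let $(M_h)_{h\in H}$ be given. Choose one preimage $g$ of each $h$ and put $L_g:=M_h$. Put $L_g:=\emptyset$ for all other $g\in G$. The two families have the same union, and $N_G(\vec L)\subseteq N_H(\vec M)$. So the identity of $G$ implies that of $H$.

Now let $H$ be normal in $G$, and assume the identities of $H$ and $G/H$. Given $(L_g)_{g\in G}$ with union $L$, put
\[
M_h:=\bigcup\{L_{g_1}\cdots L_{g_n}:n\geq1,\ g_1\cdots g_n=h\},\qquad M:=\bigcup_{h\in H}M_h.
\]
The identity of $G/H$, applied to the unions of the $L_g$ over cosets, gives $L^\omega\leq L^*M^\omega$. The identity of $H$ gives $M^\omega\leq M^*N_H(\vec M)^\omega$. Since $M^*\subseteq L^*$ and $N_H(\vec M)=N_G(\vec L)$, the identity of $G$ follows.

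The last claim follows by induction along a composition series.
\end{proof}

\subsection{A derivable Ramsey theorem}
Given a morphism from $B^+$ to a finite semigroup, Ramsey's theorem shows that every infinite word has a tail made of factors with a common image. The next lemma derives this from the equations. Its case distinction is the one familiar from proofs of the Krohn--Rhodes theorem \cite{KR65}; see \cite{GK18} for a related use in factorisation theorems.

\begin{lemma}[Ramsey]
\label{lem:ramsey}
Let $\psi:B^+\to S$ be a morphism to a finite semigroup, and let $V$ be a Conway module over $B$ satisfying the identity of every group contained in $S$. Then, for every regular $L\subseteq B^+$,
\[
L^\omega\ \leq\ R(L):=\sum_{s\in S}L^*\bigl(L^+\cap\psi^{-1}(s)\bigr)^\omega .
\]
\end{lemma}

\begin{proof}
First note that
\begin{equation}
\label{eq:absorb}
U\,R(K)\leq R(L)\qquad\text{whenever }U\subseteq L^*\text{ and }K\subseteq L^+ .
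\end{equation}
We argue by induction on $(|\psi(L^+)|,|\psi(L)|)$, ordered lexicographically. If $|\psi(L)|\leq1$ the claim is immediate. Otherwise put $T:=\psi(L^+)$.

For $b\in\psi(L)$, split $L$ into $M:=L\cap\psi^{-1}(b)$ and $K:=L\setminus M$. The Conway identities give
\[
L^\omega=(K^*M)^\omega+(K^*M)^*K^\omega,\qquad(K^*M)^\omega=K^*(MK^*)^\omega .
\]
The inductive hypothesis applies to $K$, since $\psi(K^+)\subseteq T$ and $\psi(K)\subsetneq\psi(L)$. So $(K^*M)^*K^\omega\leq R(L)$ by \eqref{eq:absorb}. Moreover
\[
\psi((K^*M)^+)\subseteq Tb\cup\{b\},\qquad\psi((MK^*)^+)\subseteq bT\cup\{b\}.
\]
Suppose that, for some $b$, one of these two right-hand sides is a proper subset of $T$. Then the inductive hypothesis applies to $K^*M$ or to $MK^*$, and we conclude by \eqref{eq:absorb}.

In the remaining case $Tb\cup\{b\}=T=bT\cup\{b\}$ for every $b\in\psi(L)$. Given such a $b$, choose $c\neq b$ in $\psi(L)$. Then $c\in Tb$ and $b\in Tc$, so $b\in Tb$. Hence $Tb=T$, and symmetrically $bT=T$. As $\psi(L)$ generates $T$, we have $Tt=T=tT$ for all $t\in T$, so $T$ is a group. Its identity, applied to $L_t:=L\cap\psi^{-1}(t)$, gives $L^\omega\leq L^*(L^+\cap\psi^{-1}(1_T))^\omega\leq R(L)$.
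\end{proof}

\subsection{Proof of completeness for \texorpdfstring{$\omega$}{omega}-forms}
We now follow B\"uchi's saturation argument, using the congruence of the Sch\"utzenberger product.

\begin{proof}[Proof of Theorem~\ref{thm:core}]
By Lemma~\ref{lem:closure}, $V$ satisfies the identities of all finite groups. Write $\Omega'=\sum_jK_jL_j^\omega$. By Lemma~\ref{lem:basic}\eqref{b:plus} we may assume that $L_j=L_j^+$ and $K_j=K_jL_j^*$. Let $\phi$ be a morphism from $B^*$ to a finite monoid that recognises every $K_j$ and $L_j$. Write $u\sim v$ if
\[
\{(\phi(x),\phi(y)):u=xy\}=\{(\phi(x),\phi(y)):v=xy\}.
\]
This equivalence has finite index and implies $\phi(u)=\phi(v)$. It is a congruence, because a factorisation of $uu'$ into two parts cuts either $u$ or $u'$. Let $\psi:B^+\to B^+/{\sim}$ be the quotient map.

Let $KL^\omega$ be a summand of $\Omega$. Apply Lemma~\ref{lem:ramsey} to $L$, and partition $KL^*$ according to $\sim$. This bounds $KL^\omega$ by a finite sum of terms $UW^\omega$, where $U\subseteq KL^*$ and $W\subseteq L^+$ are nonempty regular languages, each inside one $\sim$-class. It suffices to bound each such term by $\Omega'$.

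Choose $u\in U$ and $v\in W$. The word $uv^\omega$ lies in $\Lang(\Omega)\subseteq\Lang(\Omega')$. So for some $j$ it factorises as $xy_1y_2\cdots$ with $x\in K_j$ and all $y_i\in L_j$. Among the cut points beyond $u$, two are congruent modulo $|v|$. Hence there are $m,n\geq0$ and a factorisation $v=v_1v_2$ such that
\[
uv^mv_1\in K_j,\qquad v_2v^nv_1\in L_j .
\]
Put $P:=\phi^{-1}(\phi(v_1))$ and $Q:=\phi^{-1}(\phi(v_2))$. Every word of $W$ is equivalent to $v$, so $W\subseteq PQ$. Since $\phi$ is constant on each of $U,W,P,Q$, we also have $UW^mP\subseteq K_j$ and $QW^nP\subseteq L_j$. By Lemma~\ref{lem:basic} and \eqref{ax:prod},
\[
\begin{aligned}
UW^\omega=UW^m(W^{n+1})^\omega&\leq UW^m(PQW^n)^\omega\\
&=UW^mP(QW^nP)^\omega\leq K_jL_j^\omega ,
\end{aligned}
\]
as required.
\end{proof}

\subsection{Coinduction implies the group identities}
Call a module $V$ \defname{coinductive} if, for each regular $K$, there is a greatest $v$ with $v\leq Kv$, and if these elements, written $K^\omega$, satisfy \eqref{ax:sum}. Note that the fixed point principle here has no parameter.

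\begin{theorem}
\label{thm:coind}
Every coinductive module is a Conway module satisfying the identities of all finite groups. Hence it satisfies every true inclusion between $\omega$-forms.
\end{theorem}

\begin{proof}
From $K(LK)^\omega\leq KL\cdot K(LK)^\omega$ we get $K(LK)^\omega\leq(KL)^\omega$. Exchanging $K$ and $L$ gives $(KL)^\omega\leq KL(KL)^\omega\leq K(LK)^\omega$. So \eqref{ax:prod} holds. Also $K^\omega\leq K^nK^\omega$, so $K^\omega\leq(K^n)^\omega$ for all $n\geq1$.

We prove the identity of $G$ by induction on $|G|$, for all coinductive modules over all finite alphabets. We may assume $|G|\geq2$. Given $(L_g)_{g\in G}$, regard $G$ as an alphabet. The substitution $g\mapsto L_g$ preserves union, concatenation and star, so it makes $V$ a coinductive module over that alphabet. We may therefore assume that $B=G$ and $L_g=\{g\}$. Let $\pi:B^+\to G$ be the product map and put $N:=\pi^{-1}(1_G)$. We must show $B^\omega\leq B^*N^\omega$.

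For $u\in B^+$ let $P(u):=\{\pi(x):x\text{ is a nonempty prefix of }u\}$. Then $P(uv)=P(u)\cup\pi(u)P(v)$, so $I:=\{u:P(u)=G\}$ is a two-sided ideal of $B^+$. Define
\[
\psi(u):=\begin{cases}\infty&\text{if }u\in I,\\(P(u),\pi(u))&\text{otherwise.}\end{cases}
\]
This is a morphism onto a finite semigroup $S$ in which $\infty$ is absorbing. (It is essentially a Rees quotient of the Birget--Rhodes prefix expansion of $G$ \cite{BR84}.)

We claim that every group $H\subseteq S$ is smaller than $G$. If $\infty\in H$ then $H$ is trivial. Otherwise its unit has the form $(P_0,1_G)$. Let $(P,g)\in H$. Multiplying on the left by the unit shows $P_0\subseteq P$, and multiplying on the right by the inverse shows $P\subseteq P_0$. Moreover $g\in P$. Hence $|H|\leq|P_0|<|G|$.

By the inductive hypothesis Lemma~\ref{lem:ramsey} applies, so $B^\omega\leq\sum_{s\in S}B^*\psi^{-1}(s)^\omega$. It remains to show that $\psi^{-1}(s)^\omega\leq N^\omega$ for each $s$.
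\begin{itemize}
\item If $s\neq\infty$, then $\pi$ is constant on $W:=\psi^{-1}(s)$. So $W^{|G|}\subseteq N$, and $W^\omega\leq(W^{|G|})^\omega\leq N^\omega$.
\item If $s=\infty$, then $\psi^{-1}(s)=I$. Each word of $I$ has a prefix in $N$, and $I$ is an ideal, so $II\subseteq NI$. Thus $I^\omega=III^\omega\leq NII^\omega=NI^\omega$, and so $I^\omega\leq N^\omega$.
\end{itemize}
The last assertion follows from Theorem~\ref{thm:core}.
\end{proof}

\section{Completeness of the axiomatisations}
\label{sec:axiomatic}

We now prove the parts of Theorems~\ref{thm:generic} and~\ref{thm:standard} that do not mention cyclic proofs.

\begin{proposition}
\label{prop:contains}
$\sRLA$ proves every theorem of $\E_\G$, for every class $\G$.
\end{proposition}

\begin{proof}
Coinduction gives $e\leq\top$. In the term module of $\sRLA$, the element $K^\omega$ is the greatest $v$ with $v\leq Kv$, and in particular $K^\omega=KK^\omega$. By Theorem~\ref{thm:coind} it remains to derive \eqref{ax:sum}. Write $z$ for its left-hand side and $y$ for its right-hand side.

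By Coinduction and \eqref{ax:split}, $v\leq Mv+c$ implies $v\leq M^\omega+M^*c$. Applied to $z\leq Kz+Lz$ this gives $z\leq K^*Lz+K^\omega$, and a second application gives $z\leq y$.

Conversely we have $y=K^*Ly+K^\omega$, so $Ky+Ly=(KK^*L\cup L)y+K^\omega=y$. Hence $y\leq z$ by Coinduction.
\end{proof}

If $\epsilon\in L$, then $\E_\G$ proves $\top=\{\epsilon\}^\omega\leq L^\omega\leq\top$ by Lemma~\ref{lem:basic}. So Lemma~\ref{lem:nf} gives, for each $e$, an equation
\begin{equation}
\label{eq:nf}
e=\sum_tK_t\,t+D\top+\Omega
\end{equation}
provable in every $\E_\G$. Here $D\in\Reg(\A)$, $\Omega$ is an $\omega$-form over $\A$, and $D=\emptyset$ if $e$ is guarded. By Propositions~\ref{prop:sound} and~\ref{prop:contains}, this equation holds in each $\Lang_B$ under all assignments.

\begin{proof}[Proof of Theorem~\ref{thm:generic}, items \eqref{g:lang}--\eqref{g:fin}]
We already know that \eqref{g:eq} implies \eqref{g:park}, and that \eqref{g:park} implies \eqref{g:lang} and \eqref{g:fin}. Write $e$ as in \eqref{eq:nf}, and write $f$ likewise with primes, letting $t$ range over $1$ and the free variables of both. Consider the inclusions
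\begin{equation}
\label{eq:three}
D\subseteq D'\A^*,\qquad K_t\subseteq K'_t\cup D'\A^*\ \text{ for all }t,\qquad\Lang(\Omega)\subseteq\Lang(\Omega'+D'\A^\omega).
\end{equation}

Suppose that they all hold. Using $g\leq\top$, the first two give $D\top\leq D'\top$ and $K_tt\leq K'_tt+D'\top$ in $\E_\G$. The third gives $\Omega\leq\Omega'+D'\A^\omega\leq\Omega'+D'\top$, by Theorem~\ref{thm:core} applied to the term module of $\E_\G$. Adding these inequalities yields \eqref{g:eq}.

Suppose instead that one of them fails. We show that \eqref{g:lang} and \eqref{g:fin} both fail. There is a word $w\in\gen e\setminus\gen f$ with only finitely many suffixes:
\begin{itemize}
\item If $u$ violates the first inclusion, take $w=u\#$.
\item If $u$ violates the second, take $w=u$ when $t=1$, and $w=uX$ when $t=X$.
\item If the third fails, take an ultimately periodic word in the difference, which is a nonempty $\omega$-regular language.
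\end{itemize}
Let $Q$ be the set of suffixes of $w$. The subsets of $Q$ form a finite model, with $1$ interpreted as $\{\epsilon\}\cap Q$ and $a$ as $C\mapsto aC\cap Q$. The map $C\mapsto C\cap Q$ from languages to this model commutes with letters, since $Q$ is closed under suffixes. It also preserves arbitrary joins and meets, and hence the transfinite approximants of fixed points. By structural induction it commutes with the interpretation of every expression. So $e\leq f$ fails in this model under the assignment $X\mapsto\{X\}\cap Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:standard}, axiomatic part]
Soundness follows from Propositions~\ref{prop:sound} and~\ref{prop:contains}, since \eqref{ax:cov} holds in $\Lang$. For completeness it suffices to consider $\E_\G+\eqref{ax:cov}$. By \eqref{ax:split} this theory proves $\top=\A^*1+\A^\omega$. Substituting into \eqref{eq:nf}, it proves equations $e=K1+\Omega$ and $f=K'1+\Omega'$. If $\Lang(e)\subseteq\Lang(f)$, then comparing finite words gives $K\subseteq K'$, and comparing infinite words gives $\Lang(\Omega)\subseteq\Lang(\Omega')$. Now apply Theorem~\ref{thm:core}.

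If $e$ is guarded then \eqref{eq:nf} shows $\gen e=\Lang(e)$, and it always shows $\Lang(f)\subseteq\gen f$. So $\Lang(e)\subseteq\Lang(f)$ implies $\gen e\subseteq\gen f$, and Theorem~\ref{thm:generic} applies.
\end{proof}

\begin{remark}[Removing Induction]
The completeness proof for $\E_\G$ uses Prefix and Induction only through Lemma~\ref{lem:module}. They may therefore be replaced by the equations $r\bullet0=0$ and $r\bullet(e+f)=r\bullet e+r\bullet f$, together with $r\bullet e=s\bullet e$ for each instance $r=s$ of Krob's complete system of regular identities \cite{Kro91}. The result is a complete axiomatisation with no fixed point rules at all.
\end{remark}

\section{Cyclic proofs without guardedness}
\label{sec:cyclic}

In this section all expressions are closed. We prove the following statement, which finishes the proofs of Theorems~\ref{thm:generic} and~\ref{thm:standard}. The language of a set of expressions is the union of the languages of its members.

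\begin{theorem}[Adequacy of cyclic proofs]
\label{thm:cyclic}
$\nCRLA\vdash e\to\Gamma$ if and only if $\gen e\subseteq\gen\Gamma$. Moreover, $\nCRLA+\cov\vdash e\to\Gamma$ if and only if $\Lang(e)\subseteq\Lang(\Gamma)$.
\end{theorem}

In particular cut is admissible in both systems. We treat the two cases together, working in $\Lang_B$. We take $B=\A$ if $\cov$ is allowed, and $B=\A\sqcup\Var\sqcup\{\#\}$ if it is not.

\subsection{Paths and the cyclic system}
Consider the graph on expressions with \defname{silent} edges from $e_0+e_1$ to each $e_i$ and from $\sigma Xe(X)$ to $e(\sigma Xe(X))$, for $\sigma\in\{\mu,\nu\}$, and with an edge labelled $a$ from $ae$ to $e$. Only finitely many expressions are reachable from a given one. On every infinite path there is a smallest expression occurring infinitely often, and it begins with a binder \cite{DD24}. The path is \defname{good} if this binder is $\nu$.

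A path \defname{accepts} $w\in B^{\leq\omega}$ if it is finite, ends in $1$ and has label $w$, or if it is good and its label is a prefix of $w$ (possibly all of $w$).

\begin{fact}[Evaluation {\cite[Section~5.2]{DD24}}]
\label{fact:eval}
$w\in\Lang_B(e)$ if and only if some path from $e$ accepts $w$.
\end{fact}

A \defname{sequent} has the form $e\to\Gamma$, with $\Gamma$ a finite set of expressions. The system $\nCRLA$ of \cite{DD24} has an identity rule, modal rules $\mathsf k_a$, and weakening,
\[
\frac{}{e\to e}\qquad\quad\frac{e\to\Gamma}{ae\to a\Gamma}\qquad\quad\frac{e\to\Gamma}{e\to\Gamma,f}
\]
together with left and right logical rules:
\begin{gather*}
\frac{}{0\to\Gamma}\qquad\quad\frac{e_0\to\Gamma\quad e_1\to\Gamma}{e_0+e_1\to\Gamma}\qquad\quad\frac{e(\sigma Xe(X))\to\Gamma}{\sigma Xe(X)\to\Gamma}\\[1ex]
\frac{e\to\Gamma}{e\to\Gamma,0}\qquad\quad\frac{e\to\Gamma,f_0,f_1}{e\to\Gamma,f_0+f_1}\qquad\quad\frac{e\to\Gamma,f(\sigma Xf(X))}{e\to\Gamma,\sigma Xf(X)}
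\end{gather*}
A \defname{trace} follows a formula of the end-sequent up a branch, staying on one side. It moves along a silent edge when its formula is principal for a logical rule, moves along a labelled edge at $\mathsf k_a$, ends if its formula is weakened, and otherwise waits. Thus it spells a path. A trace is \defname{progressing} if this path is infinite, and is good for a right trace or not good for a left trace. A \defname{proof} is a possibly infinite derivation with finitely many distinct subderivations, in which every infinite branch has a progressing trace.

Our extra rule is
\[
\cov\ \frac{1\to\Gamma\qquad(a\top\to\Gamma)_{a\in\A}}{e\to\Gamma}
\]
Right traces pass through it unchanged, and left traces end there.

\subsection{Soundness}
We adapt the argument of \cite{DD24}.

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}, soundness]
Take a proof of $e\to\Gamma$ and a word $w\in\Lang_B(e)$. We build a branch, maintaining a current suffix of $w$ and a path from the current left-hand side that accepts it. At left logical and modal steps we follow this path, removing a letter from the suffix at each modal step. At right steps and weakenings we pass to the premiss. At $\cov$, where $B=\A$, we choose the premiss $1\to\Gamma$ or $a\top\to\Gamma$ whose left-hand side contains the current suffix, and we choose a new accepting path. The left-hand side is never $0$.

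If the branch is finite then it ends in an identity, where the current suffix belongs to the language of the right-hand side. Each rule preserves this property downwards, so $w\in\Lang_B(\Gamma)$.

If the branch is infinite then it has a progressing trace. A left trace spelling an infinite path would spell the original accepting path, which is good. So the progressing trace is on the right. It spells a good path from a member of $\Gamma$ whose label is a prefix of $w$, and Fact~\ref{fact:eval} gives $w\in\Lang_B(\Gamma)$.
\end{proof}

\subsection{Completeness}
Without guardedness the right logical rules may be applicable forever. The point is that finitely many applications suffice, unless there is a good silent loop.

An \defname{atom} is an expression of the form $1$ or $ag$. Let $\At(\Gamma)$ be the set of atoms reachable from $\Gamma$ by silent paths, and put $\Gamma/a:=\{g:ag\in\At(\Gamma)\}$. An expression \defname{diverges} if some good silent path starts from it, and a set diverges if one of its members does. By Fact~\ref{fact:eval}, a divergent expression has language $B^{\leq\omega}$, while a non-divergent set $\Gamma$ has the same language as $\At(\Gamma)$.

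\begin{lemma}[Saturation]
\label{lem:sat}
There is a finite derivation of $e\to\Gamma$ from $e\to\At(\Gamma)$, by right logical rules and weakenings, in which every repetition-free silent path from a member of $\Gamma$ to an atom is spelled by a trace.
\end{lemma}

\begin{proof}
List the non-atoms silently reachable from $\Gamma$ as $g_1,\dots,g_m$. In one \emph{round}, working bottom-up, consider $i=1,\dots,m$ in turn, and apply the logical rule for $g_i$ if $g_i$ is currently on the right. Perform $m$ rounds, and then weaken all non-atoms.

A path as in the statement has at most $m$ edges. Let a trace take the next edge of this path whenever its formula is principal. It moves at least once per round until it reaches the atom, where it stays. Every member of $\At(\Gamma)$ is the end of such a path, so the final right-hand side is $\At(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}, completeness]
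We build a derivation bottom-up in \emph{stages}. Each stage starts from a sequent $e\to\Gamma$ that is valid in $\Lang_B$.
\begin{enumerate}
\item\label{s:div} If $\Gamma$ diverges, choose an ultimately periodic good silent path from one of its members. Follow this path forever by right rules, weakening all other formulas.
\item Otherwise pass to the valid sequent $e\to\At(\Gamma)$ by Lemma~\ref{lem:sat}.
\item\label{s:left} If $e$ diverges, apply $\cov$. This can only happen when $B=\A$, since the word $\#$ is not in the language of any atom. If $e$ does not diverge, apply left logical rules for as long as possible. In either case all open premisses are valid, and have an atom on the left.
\item At $1\to\At(\Gamma)$, validity gives $1\in\At(\Gamma)$, so weaken and close by an identity. At $ag\to\At(\Gamma)$, weaken and apply $\mathsf k_a$ to reach the valid sequent $g\to\Gamma/a$. Start a new stage there.
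\end{enumerate}
Only finitely many sequents can occur, and we make the same choices whenever a stage starts from the same sequent. So there are finitely many distinct subderivations.

Consider an infinite branch, and let $e_i\to\Gamma_i$ be the sequents at which its stages start. By Lemma~\ref{lem:sat}, each member of $\Gamma_i$ is reached by a trace. So if the branch remains forever in step~\eqref{s:div}, it has a progressing right trace.

Suppose that it remains forever in step~\eqref{s:left} of stage $i$. Then $\cov$ has not been used on the branch, since after $\cov$ every stage starts with the divergent expression $\top$ on the left. The left trace ends with an infinite silent path from $e_i$. This path is not good, as $e_i$ does not diverge, so the trace is progressing.

Finally, suppose that the branch passes through infinitely many stages. Let $w=a_0a_1\cdots$ be the word read by its modal steps. Then $\Gamma_{i+1}=\Gamma_i/a_i$, and no $\Gamma_i$ diverges. Assume that there is no progressing left trace. Then $w\in\Lang_B(e_0)$: either $\cov$ is never used and the left trace spells a good path labelled $w$, or the left trace reaches a divergent expression after reading a prefix of $w$.

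By validity, some path $\rho$ from a member of $\Gamma_0$ accepts $w$. Its label is all of $w$, since no $\Gamma_i$ diverges. So $\rho$ consists of finite silent paths $\rho_i$ from some $f_i\in\Gamma_i$ to the atom $a_if_{i+1}$, joined by labelled edges. Delete cycles from each $\rho_i$ until it is repetition-free. By Lemma~\ref{lem:sat}, the resulting path $\rho'$ is spelled by a right trace. It remains to show that $\rho'$ is good.

Let $g$ be the smallest expression occurring infinitely often on $\rho$, so that $g$ begins with $\nu$. For large $i$, the path $\rho_i$ contains only expressions that occur infinitely often on $\rho$. For such $i$ no deleted cycle contains $g$, since otherwise going round that cycle forever would make $f_i$ diverge. Thus $g$ occurs infinitely often on $\rho'$ as well, and $\rho'$ is good.
\end{proof}

\section{Necessity of the axioms}
\label{sec:lower}

In this section we show that \eqref{ax:split} cannot be replaced by finitely many equations, and that no simple group can be omitted.

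\subsection{Finitely many equations do not complete \texorpdfstring{$\nRLA$}{nuRLA}}
For a nonempty word $w\in\A^*$ consider the inequality
\begin{equation}
\label{eq:iw}
\nu X(1+wX)\ \leq\ \mu X(1+wX)+\nu X(wX).
\end{equation}
Both sides are closed and guarded, and denote $w^*\cup\{w^\omega\}$ in $\Lang$. So the inequality has a proof in $\nCRLA$.

\begin{theorem}[Incompleteness]
\label{thm:nosplit}
For no $w$ does $\nRLA+\eqref{ax:cov}$ prove \eqref{eq:iw}.

Moreover, let $a,b\in\A$ be distinct, and let $\Phi$ be a finite set of equations or quasi-equations that hold in $\Lang$ under all assignments. For all large $n$ there is a complete model of $\Phi$ in which \eqref{eq:iw} fails for $w=a^nb$. So $\nRLA+\Phi$ is incomplete for guarded expressions.
\end{theorem}

\begin{proof}
Call $C\subseteq\A^{\leq\omega}$ \emph{admissible} if, for every $x\in C$ of the form $uw^\omega$, each finite prefix of $x$ is also a prefix of some other word of $C$. Sets of finite words are admissible, and so is $\A^{\leq\omega}$. Admissible sets are closed under arbitrary unions and under concatenation with a letter on the left. They therefore form a complete model $\mathcal M_w$, in which $0$, $1$, $+$ and the letters are interpreted as in $\Lang$. It satisfies $\top\leq1+\sum_aa\top$, and hence \eqref{ax:cov}.

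If $C\subseteq wC$ then $C\subseteq\{w^\omega\}$, and $\{w^\omega\}$ is not admissible. So $\nu X(wX)$ is empty in $\mathcal M_w$. Both $w^*$ and $w^*\cup\{w^\omega\}$ are admissible, so they remain the extremal fixed points of $1+wX$. Hence \eqref{eq:iw} fails in $\mathcal M_w$.

Now let $w=a^nb$, and fix an expression $g$. We claim that, for all large $n$, the value of $g$ in $\Lang$ is admissible whenever the values of its variables are. By \eqref{eq:nf} and the closure properties above, it suffices to show that one fixed language $\Lang(\Omega)$ is admissible. Let $n$ be at least the number of states of a B\"uchi automaton for it. An accepting run on $u(a^nb)^\omega$ repeats a state within each block $a^n$. Pumping one block, as late as we like, gives a different accepted word with an arbitrarily long common prefix. This proves the claim.

Take $n$ large enough for all subexpressions of $\Phi$. By structural induction, these have the same values in $\mathcal M_w$ as in $\Lang$ under admissible assignments. In the case of a binder, the extremal fixed point computed in $\Lang$ is admissible by the claim, and so it is also extremal in $\mathcal M_w$. Hence $\Phi$ holds in $\mathcal M_w$ under all assignments.
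\end{proof}

\subsection{Every simple group is needed}

\begin{theorem}[Necessity of richness]
\label{thm:nogroup}
Suppose that $|\A|\geq2$ and that $\G$ is not rich. Then there are closed guarded expressions $e,f$ with $\Lang(e)\subseteq\Lang(f)$ such that $\E_\G+\eqref{ax:cov}$ does not prove $e\leq f$.
\end{theorem}

Fix a finite simple group $H$ that divides no member of $\G$. Symmetric groups are generated by two elements, so there is a morphism $\phi$ from $\A^*$ onto a finite group $F$ containing $H$. Put $N:=\A^+\cap\phi^{-1}(1_F)$. By the pigeonhole principle, the following inequality holds in $\Lang$:
\begin{equation}
\label{eq:bad}
\A^\omega\leq\A^*N^\omega .
\end{equation}
In the spirit of Conway's countermodels for finite words \cite{Con71}, we let $K^\omega$ test the subgroup $\langle K\rangle$ of $F$ generated by $\phi(K)$. Let $\mathbf 2=\{0,1\}$ be the module on which every nonempty language acts as the identity. Put $\beta(K):=1$ if $H$ divides $\langle K\rangle$, and $\beta(K):=0$ otherwise. Put $\beta'(K):=1$ if $\epsilon\in K$, and $\beta'(K):=\beta(K)$ otherwise.

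\begin{lemma}
\label{lem:two}
With either $\beta$ or $\beta'$ as $\omega$-power, $\mathbf 2$ is a Conway module that satisfies the identities of all groups in $\G$, but not \eqref{eq:bad}.
\end{lemma}

\begin{proof}
We begin with $\beta$. Both Conway identities are immediate if $K$ or $L$ is empty, so suppose that neither is. Take $k,k'\in\phi(K)$ and $l,l'\in\phi(L)$.

The equation $k(l'k')k^{-1}=(kl')(k'l)(kl)^{-1}$ shows that $\langle LK\rangle$ is conjugate to a subgroup of $\langle KL\rangle$. By symmetry and finiteness the two groups are isomorphic, which gives \eqref{ax:prod}. The equation $k=(kl)l^{-1}$ shows that $\langle K^*L\rangle=\langle K\cup L\rangle\supseteq\langle K\rangle$, which gives \eqref{ax:sum}.

Let $G\in\G$, and let $(L_g)_{g\in G}$ have union $L$ with $\beta(L)=1$. Let $P$ be the subgroup of $G\times F$ generated by the pairs $(g,\phi(u))$ with $u\in L_g$. By finiteness, it consists of the nonempty products of these pairs. It projects onto $\langle L\rangle$, so $H$ divides $P$. Being simple, $H$ divides the image or the kernel of the projection $P\to G$. The former is excluded by the choice of $H$, and the kernel is $\{1_G\}\times\phi(N_G(\vec L))$. Hence $\beta(N_G(\vec L))=1$, as required.

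The map that just tests whether $\epsilon\in K$ also satisfies the Conway identities. It satisfies every group identity, since $L_g^{|G|}\subseteq N_G(\vec L)$. All these laws are preserved by taking the join of two $\omega$-power maps, so they hold for $\beta'$.

Finally, both maps send $\A$ to $1$ and $N$ to $0$, so \eqref{eq:bad} fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogroup}]
We turn $\beta'$ into an invariant of derivations. Define regular languages $\kappa_X(e)$ by $\kappa_X(X):=\{\epsilon\}$, by $\kappa_X(t):=\emptyset$ when $t$ is $0$, $1$ or another variable, and by
\[
\begin{gathered}
\kappa_X(e+f):=\kappa_X(e)\cup\kappa_X(f),\qquad\kappa_X(ae):=a\,\kappa_X(e),\\
\kappa_X(\sigma Ye):=\kappa_Y(e)^*\kappa_X(e)\quad(Y\neq X).
\end{gathered}
\]
Call $e$ \emph{wild} if it has a subexpression $\nu Xg$ with $\beta'(\kappa_X(g))=1$, and \emph{tame} otherwise. Structural induction gives the following facts, where $X$ is not free in $f$ and $Y\neq X$:
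\begin{itemize}
\item $\kappa_X(e)\neq\emptyset$ if and only if $X$ is free in $e$.
\item $\kappa_Y(e[f/X])=\kappa_Y(e)\cup\kappa_X(e)\kappa_Y(f)$.
\item $e[f/X]$ is wild if and only if $e$ is wild, or $X$ is free in $e$ and $f$ is wild.
\item $\kappa_X(r\bullet X)$ is the language of $r$.
\end{itemize}
Hence $K^\omega$ is wild just when $\beta'(K)=1$, and $Kf$ is wild just when $K\neq\emptyset$ and $f$ is wild.

Write $e\approx f$ if both are wild, or if both are tame and $\kappa_X(e)=\kappa_X(f)$ for all $X$. This is a congruence for all constructors, including the binders. Note that $e+f\approx f$ means that $f$ is wild, or that both are tame and $\kappa_X(e)\subseteq\kappa_X(f)$ for all $X$. We check that $\approx$ contains every theorem of $\E_\G+\eqref{ax:cov}$.
\begin{itemize}
\item The semilattice and letter laws are immediate.
\item Both sides of Prefix are wild just when $e$ is, and both have $\kappa_Y$ equal to $\kappa_X(e)^*\kappa_Y(e)$ for $Y\neq X$.
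\item The conclusion of Induction holds if $f$ is wild. Otherwise the premiss implies that $e$ is tame and that $\kappa_Y(e)\cup\kappa_X(e)\kappa_Y(f)\subseteq\kappa_Y(f)$ for $Y\neq X$. Then $\kappa_X(e)^*\kappa_Y(e)\subseteq\kappa_Y(f)$, as required.
\item Both sides of \eqref{ax:split} are wild just when $e$ or $f$ is wild or $\beta'(\kappa_X(e))=1$. Both have $\kappa_Y$ equal to $\kappa_X(e)^*\kappa_Y(e+f)$ for $Y\neq X$.
\item The right-hand sides of $e\leq\top$ and \eqref{ax:cov} are wild, as $\beta'(\{\epsilon\})=\beta'(\A)=1$.
\item The Conway and group identities relate closed expressions, for which only wildness matters. They hold by Lemma~\ref{lem:two}.
\end{itemize}
In \eqref{eq:bad} the left-hand side is wild and the right-hand side is tame, so \eqref{eq:bad} is not provable. Both sides are guarded if we write $N$ as a regular expression in which stars are applied only to languages without $\epsilon$, as is always possible.
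\end{proof}

\begin{remark}[One letter]
If $|\A|=1$, the exact condition is that every group of prime order divides a member of $\G$. For sufficiency, the proof of Theorem~\ref{thm:core} then uses only cyclic groups. For necessity, take $F=H$ in the argument above.
\end{remark}

\subsection{An analogue of Krob's theorem}
Our results also apply to the traditional two-sorted syntax. Its \defname{$\omega$-terms} are given by $t::=0\mid t+t\mid rt\mid r^\omega$, where $r$ is a regular expression over a set of variables. An identity is \defname{valid} if it holds whenever the variables denote regular languages, with $K^\omega$ read as the usual $\omega$-power of $K\setminus\{\epsilon\}$.

\begin{corollary}
\label{cor:krob}
Take any sound and complete set of identities for regular expressions, the module laws, the Conway identities, $1^\omega=0$, and the identities of the groups in $\G$. These axiomatise the valid identities between $\omega$-terms if and only if $\G$ is rich. No finite set of valid identities does so, even together with the axioms of Kleene algebra.
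\end{corollary}

\begin{proof}
The axioms are valid. Suppose that $\G$ is rich, and take a model $(R,V)$ of the axioms and an assignment of a finite set $B$ of variables into $R$. This extends to a homomorphism $\Reg(B)\to R$, which makes $V$ a Conway module over $B$ satisfying the identities of $\G$. By \eqref{ax:sum} and $1^\omega=0$ we have $(\{\epsilon\}\cup K)^\omega=K^\omega$. So, reading variables as letters, each $\omega$-term has the same value and the same language as some $\omega$-form. Theorem~\ref{thm:core} now gives completeness.

If $\G$ is not rich, take an alphabet $\A$ with two letters. By Lemma~\ref{lem:two}, the pair $(\Reg(\A),\mathbf 2)$ with $\omega$-power $\beta$ satisfies the axioms but not the valid inequality \eqref{eq:bad}.

By the first paragraph, a finite set of valid identities follows from the axioms for some finite $\G$. A finite class is not rich, and the first sort of the countermodel is a Kleene algebra.
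\end{proof}

\section{Further work and discussion}

We have not determined the equational theory of $\nRLA$ itself. Theorems~\ref{thm:generic} and~\ref{thm:nosplit} show that it lacks the finite model property, and we do not know whether it is decidable.

Theorem~\ref{thm:standard} concerns closed expressions, on which $\Lang$ is defined in \cite{DD24}. For open expressions Theorem~\ref{thm:generic} captures validity over all alphabets. We have not axiomatised the open equations that hold over one fixed alphabet.

Finally, the derivations produced by Lemma~\ref{lem:ramsey} may be very large. It would be interesting to know whether proofs in $\nCRLA$ can be translated into $\sRLA$ with only polynomial growth.

\section{Conclusion}

For right-linear expressions with both kinds of fixed point, cyclic proofs are strictly stronger than induction and coinduction, and the schema \eqref{ax:split} accounts for the whole difference. Guardedness is needed in neither approach: the only further principle required for the language model is that the letters cover all nonempty words. Behind these results is an equational description of $\omega$-powers in which, as for the Kleene star, each finite simple group must be represented.

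\end{document}
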